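\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Kernel decompositions shared by all Schur functions]{The kernel decompositions shared by all Schur functions on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese proved that the Pick kernel of a Schur function on the polydisk
is a sum of two kernels which are contractive in complementary sets of
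variables. We allow any number of summands, each subject to any
positivity conditions built from the factors $1-z_j\bar\zeta_j$, and
determine which of the resulting decompositions hold for all Schur
functions. They are exactly those implied by the two-term one. Every
other decomposition fails for a scalar polynomial, and cannot account
for even a fixed fraction of the Pick kernel.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 2$ and write $[d]=\{1,\dots,d\}$. By a \emph{Schur function}
we mean a holomorphic $f:\D^d\to\C$ with $|f|\leq 1$. For $A\subset[d]$
put
\[
\Delta_A(z,\zeta)=\prod_{j\in A}(1-z_j\bar\zeta_j),\qquad \Delta_\varnothing=1.
\]
The \emph{Pick kernel} of a Schur function,
\[
\mcp_f(z,\zeta)=\frac{1-f(z)\overline{f(\zeta)}}{\Delta_{[d]}(z,\zeta)},
\]
is positive semi-definite. We write $K\geq0$ for this property, and
$K\leq K'$ when $K'-K\geq 0$.

When $d=2$, Agler \cite{Ag} showed that there are always kernels
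$\Gamma_j\geq 0$ with
\begin{equation}\label{agler}
1-f(z)\overline{f(\zeta)}=\sum_{j=1}^d(1-z_j\bar\zeta_j)\Gamma_j(z,\zeta).
\end{equation}
When $d\geq3$, the counterexamples to von Neumann's inequality in
\cite{Va,CD} rule this out. Grinshpan, Kaliuzhnyi-Verbovetskyi,
Vinnikov and Woerdeman found a substitute.

\begin{theorem}[GKVW \cite{GKVW}]\label{gkvw}
Let $A,A'$ be two different subsets of $[d]$ of size $d-1$. For every
Schur function $f$ there are $\Gamma,\Gamma'\geq0$ with
$1-f(z)\overline{f(\zeta)}=\Delta_A\Gamma+\Delta_{A'}\Gamma'$.
\end{theorem}

Knese strengthened this by working with $\mcp_f$ itself. Following him,
call $K\geq0$ \emph{$S$-contractive} if $(1-z_j\bar\zeta_j)K\geq0$ for
each $j\in S$.

\begin{theorem}[Knese \cite{Kn}]\label{knese}
Let $S\sqcup T=[d]$ with $S,T$ nonempty. For every Schur function $f$,
the kernel $\mcp_f$ is the sum of an $S$-contractive kernel and a
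$T$-contractive kernel.
\end{theorem}

A great many possible decompositions lie between Theorem \ref{knese}
and \eqref{agler}. On the tridisk, is $\mcp_f$ a sum of three kernels,
each contractive in two of the variables? In more variables, is it
enough to allow one $S$-contractive summand for every $S$ with
$|S|>d/2$? Does Theorem \ref{gkvw} survive if the term
$\Delta_{A'}\Gamma'$ is traded for terms $\Delta_B\Gamma_B$, one for
every $B$ of size $d-2$? Our goal is to settle all questions of this
kind. The following definition puts them in a common form.

\begin{definition}
A \emph{pattern} is a collection $\mca$, possibly empty, of nonempty
subsets of $[d]$. Its \emph{support} is the union of its members, and
it is \emph{simple} if all its members are singletons. A kernel $K$ is
\emph{$\mca$-positive} if $K\geq0$ and $\Delta_AK\geq0$ for all
$A\in\mca$. A Schur function $f$ \emph{admits} the list of patterns
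$\mca_1,\dots,\mca_\ell$ if
\[
\mcp_f=K_1+\dots+K_\ell \quad\text{with each $K_r$ $\mca_r$-positive.}
\]
\end{definition}

Thus $S$-contractivity is positivity for the simple pattern with
support $S$, while \eqref{agler} corresponds to the list
$\{[d]\setminus\{j\}\}$, $j=1,\dots,d$.

\begin{theorem}\label{main}
For a list of patterns $\mca_1,\dots,\mca_\ell$ the following are
equivalent.
\begin{enumerate}
\item[(a)] Every Schur function on $\D^d$ admits the list.
\item[(b)] Either one of the patterns is empty, or two of them are
simple and have disjoint supports.
\end{enumerate}
If \textup{(b)} fails, then for each $\eps>0$ there is a polynomial
Schur function $f$ with $f(0)=0$ such that every kernel $K\leq\mcp_f$
which is $\mca_r$-positive for some $r$ satisfies
\begin{equation}\label{small}
K(0,0)\leq\eps .
\end{equation}
\end{theorem}

Note that $\mcp_f(0,0)=1$ in \eqref{small}. The implication from (b) to
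(a) is Theorem \ref{knese}; the converse and \eqref{small} are what is
new. In particular, the three questions above have negative answers for
every $d\geq3$. To our knowledge, the only lists previously known to
fail for scalar functions were those which reduce to \eqref{agler} in
three variables, and those in which one variable belongs to every
support.

Dritschel \cite{Dr} studied formulas like that of Theorem \ref{gkvw}
for general families of products, which he calls preorderings. We can
now say which families of the products $\Delta_A$ describe the Schur
class.

\begin{corollary}\label{preorder}
Let $\Lambda$ be a nonempty family of subsets of $[d]$. Every Schur
function satisfies
\begin{equation}\label{pre}
1-f(z)\overline{f(\zeta)}=\sum_{A\in\Lambda}\Delta_A\Gamma_A
\quad\text{for some }\Gamma_A\geq0
\end{equation}
if and only if $\Lambda$ contains $[d]$ or two sets of size $d-1$.
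\end{corollary}

This has an operator theoretic form. Commuting operators
$X_1,\dots,X_d$ satisfy \emph{Brehmer's condition on $A$} if
\[
\sum_{B\subset A}(-1)^{|B|}X_B^*X_B\geq0,\qquad X_B=\prod_{j\in B}X_j .
\]
Von Neumann's inequality holds when this condition is satisfied on all
subsets of two different sets of size $d-1$; see \cite{GKVW}, and
\cite{BDHS,BD} for the corresponding dilations. The second of these
sets cannot be given up, even in exchange for all smaller sets.

\begin{corollary}\label{matrices}
For each $d\geq3$ there are commuting nilpotent contractive matrices
$X_1,\dots,X_d$ which satisfy Brehmer's condition on every
$A\subset[d-1]$ and on every $A$ with $|A|\leq d-2$, and a scalar
polynomial $f$ with $\|f(X)\|>\sup_{\D^d}|f|$.
\end{corollary}

The counterexamples are also plentiful. Give the set of Schur functions
the topology of locally uniform convergence.

\begin{corollary}\label{generic}
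Each list which violates \textup{(b)} fails for some rational inner
function continuous on $\overline{\D^d}$. Moreover, there is a dense
$G_\delta$ set of Schur functions $f$ with the following property: if a
list violates \textup{(b)}, then there are no $c>0$ and
$\mca_r$-positive kernels $K_r$ such that
$c\,\mcp_f\leq\sum_rK_r\leq\mcp_f$.
\end{corollary}

Since only the two-term decompositions remain, we also record their
precise structure. In \cite[Theorem 1.5]{Kn} the maximality in (2)
below is proved for rational inner functions continuous on
$\overline{\D^d}$. It holds for all Schur functions.

\begin{theorem}\label{two}
Let $f$ be a Schur function. There are kernels $K_S,L_S\geq0$, indexed
by the nonempty $S\subsetneq[d]$, such that with $T=[d]\setminus S$,
\[
\mcp_f=K_S+L_T,\qquad K_S-L_S=K_T-L_T\geq0,
\]
and
\begin{enumerate}
\item $K_S$ and $L_S$ remain positive semi-definite after
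multiplication by $1-g(z)\overline{g(\zeta)}$, for every Schur function
$g$ of the variables $z_j$, $j\in S$;
\item $K\leq K_S$ for every $S$-contractive $K\leq\mcp_f$.
\end{enumerate}
\end{theorem}

It follows that $K_S\geq K_{S'}$ for $S\subset S'$, and that the
$S$-contractive summand in any decomposition of Theorem \ref{knese}
lies between $L_S$ and $K_S$. For $d=2$, Theorem \ref{two} is contained
in work of Ball, Sadosky and Vinnikov \cite{BSV} and of Bickel and
Knese \cite{BK}; see also \cite{Bi}. Our proof adapts their scattering
space argument, and we claim no novelty for its method.

The polynomial in Theorem \ref{main} has one summand for each set $S$
of variables to be excluded. That summand is nearly unimodular on most
of a thin neighborhood of the subtorus where the variables in $S$
coincide. These neighborhoods cross one another, and the work lies in
keeping the summands from interfering. This is done in Section
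\ref{sec-partition}.

We do not decide whether a list violating (b) can be admitted by all
functions of sufficiently small supremum norm. That question differs
from the one answered by \eqref{small}. For \eqref{agler} on the
tridisk it amounts to von Neumann's inequality up to a constant, whose
failure is announced in the recent preprint \cite{Const}. We make no
use of that result.

\section{The kernel $\mcp_f$ as a quadratic form}

Let $\sigma$ denote normalized Lebesgue measure on a torus of any
dimension. Write $L^2=L^2(\T^d)$, and let $P_+$ be the projection onto
the Hardy space $H^2$. The \emph{frequencies} of $x\in L^2$ are the
$\al\in\mathbb Z^d$ with $\hat x(\al)\neq0$. For $S,T\subset[d]$ set
\[
L^2_T=\{x\in L^2:\ \hat x(\al)=0\text{ if }\al_j<0\text{ for some }j\in T\},
\qquad \theta_S(z)=\prod_{j\in S}z_j .
\]

A kernel with $0\leq K\leq\mcp_f$ is represented by a positive
contraction $A_K$ on $H^2$ (Lemma \ref{lem-op} in the appendix). We put
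\[
K[x]=\ip{A_KP_+x}{P_+x},\qquad x\in L^2 .
\]
Then $K[1]=K(0,0)$. If $g$ is a Schur function, the adjoint of
multiplication by $g$ on $H^2$ sends $P_+x$ to $P_+(\bar gx)$. Hence
\begin{equation}\label{contr}
(1-g(z)\overline{g(\zeta)})K\geq0\iff K[\bar gx]\leq K[x]\ \text{ for all }x\in L^2,
\end{equation}
and it is enough to test $x\in H^2$.

For functions $x,y$ on the torus define
\[
q_f(x,y)=|x|^2+|y|^2-2\operatorname{Re}(x\overline{fy})
=|x-fy|^2+(1-|f|^2)|y|^2\geq0
\]
and $Q_f(x,y)=\int q_f(x,y)\,d\sigma$. Completing the square gives
\begin{equation}\label{min}
\mcp_f[x]=\|x\|^2-\|P_+(\bar fx)\|^2=\min_{y\in H^2}Q_f(x,y),\qquad x\in H^2 .
\end{equation}

The next two lemmas bound the two kinds of summands that we must
exclude.

\begin{lemma}\label{lem-S}
Let $K\leq\mcp_f$ be $S$-contractive and let $T=[d]\setminus S$. Then
$K[x]\leq Q_f(x,y)$ for all $x,y\in L^2_T$.
\end{lemma}

\begin{proof}
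By continuity we may assume $x$ and $y$ are trigonometric polynomials.
For large $n$, both $\theta_S^nx$ and $\theta_S^ny$ lie in $H^2$. By
\eqref{contr} and \eqref{min},
\[
K[x]\leq K[\theta_S^nx]\leq\mcp_f[\theta_S^nx]
\leq Q_f(\theta_S^nx,\theta_S^ny)=Q_f(x,y).\qedhere
\]
\end{proof}

Given $i\neq j$, consider the subtorus $G=\{z\in\T^d:z_i=z_j\}$ with
its normalized Haar measure $\sigma_G$. We identify $G$ with $\T^{d-1}$
through coordinates $(\lambda,z')$, where $\lambda=z_i=z_j$ and $z'$
lists the other $d-2$ variables.

\begin{lemma}\label{lem-pair}
Let $f$ be a polynomial Schur function. Suppose $0\leq K\leq\mcp_f$ and
$\Delta_{\{i,j\}}K\geq0$. Let $x,y$ be trigonometric polynomials on $G$
with no negative powers of the variables $z'$, and suppose the
projection of $x$ onto $H^2(\T^{d-1})$ is the constant $1$. Then
\[
K(0,0)\leq\int_Gq_f(x,y)\,d\sigma_G .
\]
\end{lemma}

\begin{proof}
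Assume $K(0,0)>0$ and set $\phi(z)=K(z,0)/K(0,0)^{1/2}$, a holomorphic
function. The kernel $\Gamma=\Delta_{\{i,j\}}K\geq 0$ has
$\Gamma(z,0)=K(z,0)$, so $\Gamma\geq\phi(z)\overline{\phi(\zeta)}$ by the
Cauchy--Schwarz inequality. By Lemma \ref{lem-schur},
\[
\frac{\phi(z)\overline{\phi(\zeta)}}{\Delta_{\{i,j\}}(z,\zeta)}\leq K\leq\mcp_f .
\]
For $w\in\D$, let $\phi_w$ and $f_w$ be the functions of $z'$ obtained
by putting $z_i=z_j=w$. Restrict the last inequality to
$z_i=z_j=\zeta_i=\zeta_j=w$ and cancel the positive number
$(1-|w|^2)^{-2}$. The result is
\[
\phi_w(z')\overline{\phi_w(\zeta')}\leq\mcp_{f_w}(z',\zeta')
\]
on $\D^{d-2}$. (If $d=2$, this is an inequality between numbers.) So
$\phi_w\in H^2(\T^{d-2})$, and \eqref{min} gives
\[
|\ip{u}{\phi_w}|^2\leq Q_{f_w}(u,v),\qquad u,v\in H^2(\T^{d-2}).
\]
Let $0<t<1$. Since $\phi$ is holomorphic and $x$ projects to $1$,
\[
\overline{\phi(0)}=\int_\T\ip{x(\lambda,\cdot)}{\phi_{t\lambda}}\,d\sigma(\lambda).
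\]
Therefore
\[
K(0,0)=|\phi(0)|^2\leq
\int_\T Q_{f_{t\lambda}}\big(x(\lambda,\cdot),y(\lambda,\cdot)\big)\,d\sigma(\lambda),
\]
and we let $t\to1$.
\end{proof}

\section{A partition of unity on the torus}\label{sec-partition}

Throughout this section $S_1,\dots,S_m$ are nonempty subsets of $[d]$
such that any two of them intersect and none contains another. We allow
$m=0$. Continue the sequence with an enumeration $S_{m+1},\dots,S_M$ of
all two-element subsets of $[d]$. Put $T_r=[d]\setminus S_r$ and
\[
G_r=\begin{cases}\T^d & \text{if }r\leq m,\\
\{z\in\T^d:z_i=z_j\} & \text{if $r>m$ and }S_r=\{i,j\},\end{cases}
\]
and let $\sigma_r$ be normalized Haar measure on $G_r$.

Call a function $u$ on $\T^d$ \emph{balanced} if $u(\lambda z)=u(z)$
for all $\lambda\in\T$. Equivalently, its frequencies satisfy
$\al_1+\dots+\al_d=0$. The projection of a balanced function onto $H^2$
is its mean.

\begin{prop}\label{prop-part}
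For every $\eps>0$ there are continuous functions $\chi_r$ and balanced
trigonometric polynomials $b_r,\xi_r$, for $1\leq r\leq M$, such that
$b_r\in L^2_{T_r}$, $\xi_r$ depends only on the variables in $S_r$, and
\begin{gather}
|b_r|<\chi_r\quad\text{and}\quad\sum_{s=1}^M\chi_s<1\quad\text{on }\T^d,\label{p1}\\
\int\xi_rb_r\,d\sigma_r=1,\qquad
\int|\xi_r|^2(1-\chi_r)\,d\sigma_r<\eps .\label{p2}
\end{gather}
\end{prop}

\begin{proof}
We first construct functions which need not be polynomials, which
satisfy \eqref{p1} with weak inequalities, and for which
\[
R_r:=\frac{\int|\xi_r|^2(1-\chi_r)\,d\sigma_r}{\left|\int\xi_rb_r\,d\sigma_r\right|^2}<\eps .
\]
Fix $0<t<\min(1,\eps)/M$, let $0<\rho<1$, and set
\[
c_r=t^{3^{M-r}},\qquad \rho_r=\rho^{(3d)^r}.
\]
So $c_{r-1}=c_r^3$, $\sum_r c_r\leq1$ and $\rho_{r+1}=\rho_r^{3d}$. We
will let $\rho\to0$ with $t$ fixed.

\emph{The neighborhoods.} Put
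\[
\delta_r(z)=\max_{j,k\in S_r}|z_j-z_k|,\qquad E_r=\{z\in\T^d:\delta_r(z)\leq\rho_r\}.
\]
Let $\psi_r$ be a continuous function of $\delta_r$ with values in
$[0,1]$, equal to $1$ on $E_r$ and to $0$ where $\delta_r\geq2\rho_r$.
We claim that
\begin{equation}\label{meas}
\sigma(E_r)\geq(\rho_r/2\pi)^d,\qquad
\int\psi_s\,d\sigma_r\leq\rho_s\quad\text{for }s>r .
\end{equation}
For the first bound, fix one variable in $S_r$ and let the other
variables in $S_r$ range over the arc of length $\rho_r$ centered at
it. For the second, note that $|S_s|\geq2$ whenever $s\geq2$, since a
singleton among $S_1,\dots,S_m$ forces $m=1$. Pick $j\neq k$ in $S_s$.
The character $z_k\bar z_j$ is nontrivial on $G_r$: this is clear if
$r\leq m$, and if $r>m$ it holds because $S_s$ and $S_r$ are different
pairs. So $z_k\bar z_j$ is uniformly distributed under $\sigma_r$, and
the set where $|z_k-z_j|\leq2\rho_s$ has measure at most $\rho_s$.

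\emph{The functions $b_r$ and $\xi_r$.} For each $r<s\leq m$ choose
\[
j(r,s)\in S_r\cap S_s,\qquad k(r,s)\in S_s\setminus S_r .
\]
The first of these choices is where we need the sets to intersect.
Define
\[
h_r=\prod_{r<s\leq m}\left(\frac{1-z_{k(r,s)}\bar z_{j(r,s)}}{2}\right)^{d+1},
\qquad b_r=c_r\psi_rh_r,
\]
where an empty product is $1$. Then $b_r$ is continuous and balanced.
It lies in $L^2_{T_r}$, because $\psi_r$ depends only on the variables
in $S_r$ and $j(r,s)\in S_r$. Since $j(r,s)$ and $k(r,s)$ both belong
to $S_s$, we have
\begin{equation}\label{bsize}
|b_r|\leq c_r\psi_r\ \text{ on }\T^d,\qquad
|b_r|\leq\rho_s^{d+1}\ \text{ on $E_s$ if }r<s\leq m .
\end{equation}

For $r\leq m$ let $\xi_r=\mathbf 1_{E_r}/\sigma(E_r)$. As
$k(r,s)\in T_r$, the average of $h_r$ over the variables in $T_r$ is
the constant $2^{-(d+1)(m-r)}$. For $r>m$ let $\xi_r=1$, and note that
$G_r\subset E_r$. It follows that
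\begin{equation}\label{denom}
\int\xi_rb_r\,d\sigma_r=
\begin{cases}2^{-(d+1)(m-r)}c_r& \text{if }r\leq m,\\ c_r&\text{if }r>m.\end{cases}
\end{equation}
These numbers do not depend on $\rho$.

\emph{The functions $\chi_r$.} Let $B=\sum_s|b_s|$, so that $B\leq1$,
and define
\[
\pi_r=\psi_r\prod_{s>r}(1-\psi_s),\qquad \chi_r=|b_r|+(1-B)\pi_r .
\]
We have $\sum_r\pi_r=1-\prod_s(1-\psi_s)\leq1$. Hence
$\sum_r\chi_r\leq1$, and clearly $|b_r|\leq\chi_r$. On $E_r$ we have
$1-\pi_r\leq\sum_{s>r}\psi_s$, so there
\begin{equation}\label{loss}
1-\chi_r=(B-|b_r|)+(1-B)(1-\pi_r)\leq\sum_{s<r}|b_s|+2\sum_{s>r}\psi_s .
\end{equation}

Suppose $r\leq m$. By \eqref{meas},
$\int\xi_r^2\,d\sigma\leq(2\pi/\rho_r)^d$ and
$\xi_r^2\leq(2\pi/\rho_r)^{2d}$. Combining \eqref{meas}, \eqref{bsize}
and \eqref{loss},
\[
\int\xi_r^2(1-\chi_r)\,d\sigma\leq
\Big(\frac{2\pi}{\rho_r}\Big)^dM\rho_r^{d+1}
+2\Big(\frac{2\pi}{\rho_r}\Big)^{2d}M\rho_r^{3d}.
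\]
In view of \eqref{denom}, $R_r\to0$ as $\rho\to0$.

Suppose $r>m$. This time we bound $|b_s|$ by $c_s\leq c_r^3$ for
$s<r$, and obtain
\[
R_r\leq c_r^{-2}\big(Mc_r^3+2M\rho_r^{3d}\big).
\]
As $\rho\to0$ the right side tends to $Mc_r\leq Mt<\eps$. We can
therefore fix $\rho$ so that $R_r<\eps$ for all $r$.

\emph{Passing to polynomials.} Taking Fej\'er means creates no new
frequencies. For $r\leq m$, replace $\xi_r$ by a Fej\'er mean close
enough in $L^2$ that we still have $R_r<\eps$. Next, given $\eta>0$,
choose Fej\'er means $b_r'$ with $|b_r'-b_r|\leq\eta$ on $\T^d$, and
replace $b_r$ and $\chi_r$ by
\[
\frac{b_r'}{1+3M\eta}\qquad\text{and}\qquad\frac{\chi_r+2\eta}{1+3M\eta}.
\]
Now \eqref{p1} holds, and $R_r<\eps$ persists if $\eta$ is small.
Multiplying each $\xi_r$ by a constant gives \eqref{p2}.
\end{proof}

The next lemma raises the modulus of $b_r$ to $\chi_r$ by adding terms
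which $P_+$ will annihilate. The device of substituting a monomial of
high degree into a M\"obius transformation goes back to Rudin's
approximation by inner functions \cite[Theorem 5.5.1]{Ru}. Here the
monomial has exponents of both signs.

\begin{lemma}\label{lem-mod}
Let $S\sqcup T=[d]$. Let $b\in L^2_T$ be a trigonometric polynomial and
$\chi$ a continuous function with $|b|<\chi$ on $\T^d$. For every
$\eta>0$ and every integer $n_0$ there is a trigonometric polynomial
$a\in L^2_T$ such that $\big||a|-\chi\big|<\eta$ on $\T^d$ and each
frequency $\al$ of $a-b$ satisfies $\al_j<-n_0$ for all $j\in S$.
\end{lemma}

\begin{proof}
For $z\in\T^d$ and $w\in\T$ the function
\[
F(z,w)=\chi(z)\,\frac{b(z)+\chi(z)w}{\chi(z)+\overline{b(z)}w}
\]
has modulus $\chi(z)$. Because $\max|b|/\chi<1$, it is the sum of a
uniformly convergent series $b(z)+\sum_{k\geq1}F_k(z)w^k$ with
continuous coefficients. So there are trigonometric polynomials
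$p_1,\dots,p_\nu$ with
\[
\Big|F(z,w)-b(z)-\sum_{k=1}^\nu p_k(z)w^k\Big|<\eta\quad\text{on }\T^d\times\T .
\]
Put $a=b+\sum_{k=1}^\nu p_k\,(\bar\theta_S\theta_T)^{nk}$. For large
$n$, every frequency of the sum has $\al_j<-n_0$ on $S$ and
$\al_j\geq0$ on $T$.
\end{proof}

\section{Proof of Theorem \ref{two}}

Let $\mathcal K$ be the Hilbert space obtained from $L^2\oplus L^2$ by
separation and completion with respect to the form $Q_f$. Write $[x,y]$
for the class of $(x,y)$, so that
\[
\ip{[x,y]}{[x',y']}=\ip{x}{x'}+\ip{y}{y'}-\ip{x}{fy'}-\ip{fy}{x'} .
\]
If $|u|\leq1$, then $[x,y]\mapsto[ux,uy]$ is a contraction on
$\mathcal K$, whose adjoint is multiplication by $\bar u$.

For a partition $S\sqcup T=[d]$ into nonempty sets, let
$N_S=L^2_T\ominus H^2$. The frequencies of a function in $N_S$ are
nonnegative on $T$ and negative somewhere on $S$. Define closed
subspaces of $\mathcal K$ by
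\[
W_0=\overline{\{[0,y]:y\in H^2\}},\qquad W_S=\overline{\{[x,y]:x,y\in N_S\}} .
\]
The spaces $W_0,W_S,W_T$ are mutually orthogonal. Indeed, $H^2$ and
$fH^2$ are orthogonal to $N_S$ and $N_T$. Also $N_S$ and $fN_S$ lie in
$L^2_T$, which is orthogonal to $N_T$, and the same holds with $S$ and
$T$ exchanged.

By \eqref{min}, $\mcp_f[x]=\dist([x,0],W_0)^2$ for $x\in H^2$. Let
$K_S$ and $L_T$ be the kernels whose forms on $H^2$ are
\[
K_S[x]=\dist([x,0],W_0\oplus W_S)^2,\qquad L_T[x]=\|P_{W_S}[x,0]\|^2 .
\]
Then $\mcp_f=K_S+L_T$, and $K_S-L_S$ and $K_T-L_T$ both have the form
\[
\dist([x,0],W_0\oplus W_S\oplus W_T)^2\geq0 .
\]

To prove (1), let $x\in H^2$ and let $g$ be a Schur function of the
variables in $S$. The space
\[
V=W_0\oplus W_S=\overline{\{[x',y]:x'\in N_S,\ y\in L^2_T\}}
\]
is invariant under $\bar g$, and $\bar gx-P_+(\bar gx)\in N_S$. Hence
\[
K_S[\bar gx]=\dist([\bar gx,0],V)^2\leq\dist([x,0],V)^2=K_S[x].
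\]
On the other hand, $W_T$ is invariant under $g$ and orthogonal to
$W_S$. So
\[
L_S[\bar gx]=\|P_{W_T}\,\bar g\,[x,0]\|^2
=\|P_{W_T}\,\bar g\,P_{W_T}[x,0]\|^2\leq L_S[x].
\]
Now (1) follows from \eqref{contr}.

For (2), let $x\in H^2$, $x'\in N_S$ and $y\in L^2_T$. By Lemma
\ref{lem-S},
\[
K[x]=K[x+x']\leq Q_f(x+x',y).
\]
The infimum of the right side over $x'$ and $y$ is $K_S[x]$. \qed

\section{Proof of Theorem \ref{main}}

Assume (b). If some pattern is empty, take that summand to be $\mcp_f$.
Otherwise there are simple patterns with nonempty disjoint supports $S$
and $S'$. Use the summands $K_S$ and $L_T$ of Theorem \ref{two}, where
$T=[d]\setminus S\supset S'$. In either case the remaining summands are
$0$, and (a) holds.

Now assume that (b) fails. It suffices to prove the last assertion of
the theorem, since with $\eps<1/\ell$ it contradicts (a) at the origin.

The supports of the simple patterns in the list are nonempty and
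intersect pairwise. Let $S_1,\dots,S_m$ be the distinct minimal ones,
and adopt the notation of Section \ref{sec-partition}. A pattern which
is not simple has a member with at least two elements. So by Lemma
\ref{lem-schur}, a kernel $K$ which is positive for a pattern in the
list satisfies one of the following:
\begin{enumerate}
\item[(i)] $K$ is $S_r$-contractive for some $r\leq m$;
\item[(ii)] $\Delta_{S_r}K\geq0$ for some $r>m$.
\end{enumerate}

Take $\chi_r,b_r,\xi_r$ from Proposition \ref{prop-part}, with $\eps/4$
in place of $\eps$. Let $n_0$ bound the absolute values of all
exponents occurring in $\xi_1,\dots,\xi_M$. Apply Lemma \ref{lem-mod}
to each pair $b_r,\chi_r$, with $S=S_r$. If $\eta$ is small, the
resulting trigonometric polynomials $a_r\in L^2_{T_r}$ satisfy
\begin{equation}\label{a}
\sum_{s=1}^M|a_s|\leq1\ \text{ on }\T^d,\qquad
\int|\xi_r|^2(1-|a_r|)\,d\sigma_r<\eps/4 .
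\end{equation}
Define
\[
f=\sum_{s=1}^M\theta_{S_s}^N\,a_s ,
\]
with $N$ so large that every monomial of $\theta_{S_s}^Na_s$ has
positive exponents on $S_s$. Then $f$ is a polynomial with $f(0)=0$. By
\eqref{a} and the maximum principle it is a Schur function.

Let $0\leq K\leq\mcp_f$ satisfy (i) or (ii) with index $r$. We test $K$
against
\[
x=\xi_ra_r,\qquad y=\xi_r\bar\theta_{S_r}^N ,
\]
which both lie in $L^2_{T_r}$. Write $x=\xi_rb_r+\xi_r(a_r-b_r)$ and
restrict to $G_r$. The first term is balanced and has mean $1$ by
\eqref{p2}. Every frequency of the second term is negative in all
coordinates in $S_r$. Hence the projection of $x|_{G_r}$ onto the Hardy
space of $G_r$ is $1$. Lemma \ref{lem-S} in case (i), and Lemma
\ref{lem-pair} in case (ii), now give
\[
K(0,0)\leq\int q_f(x,y)\,d\sigma_r .
\]
On the torus $\bar\theta_{S_r}^Nf=a_r+e$, where $|e|\leq1-|a_r|$ by
\eqref{a}. Therefore
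\begin{align*}
q_f(x,y)&=|\xi_r|^2\big(1-|a_r|^2-2\operatorname{Re}(a_r\bar e)\big)\\
&\leq|\xi_r|^2(1-|a_r|)(1+3|a_r|)\leq4|\xi_r|^2(1-|a_r|).
\end{align*}
By \eqref{a} again, $K(0,0)\leq\eps$. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{preorder}]
Write $A^c=[d]\setminus A$, and associate to $A$ the pattern $\{A^c\}$,
or the empty pattern if $A=[d]$. After division by $\Delta_{[d]}$,
formula \eqref{pre} reads $\mcp_f=\sum_A\Gamma_A/\Delta_{A^c}$. By
Lemma \ref{lem-schur}, it says precisely that $f$ admits the resulting
list. This list satisfies (b) exactly when $\Lambda$ contains $[d]$ or
two sets of size $d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{matrices}]
We use Agler's cone separation argument \cite{Ag} on truncated power
series, as in \cite{Kn2}. Let $\Lambda$ consist of the sets
$A\subset[d-1]$ together with the sets of size at most $d-2$. It
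contains $\varnothing$ and all singletons. By Theorem \ref{main} and
the preceding proof, some polynomial Schur function $f$ has no
representation \eqref{pre}.

Let $\mathcal V_n$ be the real vector space of expressions
$\sum h_{\al\beta}z^\al\bar\zeta^\beta$ with Hermitian coefficient
matrix, taken modulo all $z_j^n$ and $\bar\zeta_j^n$. Order it by
positivity of the coefficient matrix. Let $\mathcal C_n$ be the cone of
all $h=\sum_{A\in\Lambda}\Delta_A\Gamma_A$ with $\Gamma_A\geq0$ in
$\mathcal V_n$. In any such sum,
\[
0\leq\Gamma_A\leq\Gamma_A/\Delta_{A^c}\leq h/\Delta_{[d]} .
\]
It follows that $\mathcal C_n$ is closed. For
$h=1-f(z)\overline{f(\zeta)}$ it also follows that the coefficient
matrices of the $\Gamma_A$ are contractions. So if this $h$ belonged to
every $\mathcal C_n$, a diagonal argument would produce \eqref{pre}.

Consequently, for some $n$ there is a linear functional $\omega$ on
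$\mathcal V_n$ which is nonnegative on $\mathcal C_n$ and has
$\omega(1-f(z)\overline{f(\zeta)})<0$. The formula
$\|p\|^2=\omega(p(z)\overline{p(\zeta)})$ defines a Hilbert seminorm on
$\C[z]/(z_1^n,\dots,z_d^n)$, and
\[
\sum_{B\subset A}(-1)^{|B|}\|\theta_Bp\|^2
=\omega\big(\Delta_A\,p(z)\overline{p(\zeta)}\big)\geq0,\qquad A\in\Lambda .
\]
Taking $A=\{j\}$ shows that multiplication by $z_j$ induces a
contraction $X_j$ on the quotient by the null vectors. These operators
commute, are nilpotent, and satisfy Brehmer's condition on each
$A\in\Lambda$. Finally, $\|f(X)1\|>\|1\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Fix a list violating (b) and an integer $n\geq1$. Let $U$ be the set of
Schur functions $f$ for which there are no $\mca_r$-positive kernels
with $\mcp_f/n\leq\sum_rK_r\leq\mcp_f$. This set is nonempty by Theorem
\ref{main} and open by Lemma \ref{lem-limit}. Rational inner functions
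continuous on $\overline{\D^d}$ are dense among Schur functions
\cite[Theorem 5.5.1]{Ru}, so $U$ contains one. With $n=1$ this is the
first assertion.

The Schur functions form a compact metrizable space, and there are
countably many lists and values of $n$. By Baire's theorem it remains
to show that $U$ is dense. We use the transitivity argument familiar
from the theory of universal functions, which on the disk goes back to
Heins \cite{He}.

Let $g\in U$ and let $f$ be any Schur function. Put
$s=(1+z_1)/(1-z_1)$. For $R>0$ let $\varphi_R$ be the automorphism of
$\D^d$ which replaces $s$ by $R^2s$ and fixes the other variables.
Choose $0<\delta<1$ so small that $\tau g\in U$, where
$\tau=\cos(\pi\delta/4)$, and set
\[
w=(s/R)^\delta,\qquad
F_R=\tau\,\frac{f+w\,(g\circ\varphi_R^{-1})}{1+w}.
\]
Since $|\arg w|\leq\pi\delta/2$, we have $|1+w|\geq\tau(1+|w|)$, so
$F_R$ is a Schur function. As $R\to\infty$, $w\to0$ and
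$w\circ\varphi_R=(Rs)^\delta\to\infty$ locally uniformly. Thus
\[
F_R\to\tau f,\qquad F_R\circ\varphi_R\to\tau g .
\]
For large $R$ we get $F_R\circ\varphi_R\in U$, and then $F_R\in U$ by
Lemma \ref{lem-aut}. Hence $\tau f\in\overline U$. Letting $\delta\to0$
gives $f\in\overline U$.
\end{proof}

\section{Appendix on kernels}

Here are the standard facts used above; \cite{AM} is a general
reference. Let $k_\zeta=1/\Delta_{[d]}(\cdot,\zeta)$ be the reproducing
kernel of $H^2$, and let $M_g$ denote multiplication by $g$ on $H^2$.

\begin{lemma}\label{lem-op}
The formula $K(z,\zeta)=\ip{A_Kk_\zeta}{k_z}$ is an order isomorphism
between the kernels $0\leq K\leq1/\Delta_{[d]}$ and the operators
$0\leq A_K\leq I$ on $H^2$. For a Schur function $g$, the kernel
$g(z)\overline{g(\zeta)}K$ corresponds to $M_gA_KM_g^*$. In particular,
$\mcp_f$ corresponds to $I-M_fM_f^*$.
\end{lemma}

\begin{proof}
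The inequalities on $K$ say that it defines a form between $0$ and
$\|\cdot\|^2$ on the span of the $k_\zeta$, which is dense. The rest
follows from $M_g^*k_\zeta=\overline{g(\zeta)}k_\zeta$.
\end{proof}

\begin{lemma}\label{lem-schur}
If $K\geq0$, then $K/\Delta_A\geq0$. Consequently $\Delta_AK\geq0$
implies $\Delta_BK\geq0$ for all $B\subset A$.
\end{lemma}

\begin{proof}
Apply the Schur product theorem to the kernel $1/\Delta_A\geq0$.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $f_n\to f$ locally uniformly, and let $K_n\leq\mcp_{f_n}$ be
$\mca$-positive. Then a subsequence of $(K_n)$ converges pointwise to
an $\mca$-positive kernel $K\leq\mcp_f$.
\end{lemma}

\begin{proof}
A subsequence of the operators $A_{K_n}$ converges in the weak operator
topology, and kernel inequalities pass to pointwise limits.
\end{proof}

\begin{lemma}\label{lem-aut}
Let $\varphi$ act on each coordinate by an automorphism of $\D$. There
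is a zero-free function $h$ such that the map
\[
K\mapsto h(z)\overline{h(\zeta)}K(\varphi(z),\varphi(\zeta))
\]
sends $\mcp_f$ to $\mcp_{f\circ\varphi}$ and preserves both order and
$\mca$-positivity.
\end{lemma}

\begin{proof}
We have $1-\varphi_j(z_j)\overline{\varphi_j(\zeta_j)}
=h_j(z_j)\overline{h_j(\zeta_j)}(1-z_j\bar\zeta_j)$ with $h_j$ zero-free.
Take $h=\prod_jh_j$.
\end{proof}

\end{document}
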